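\documentclass[pre,preprint,amsmath,amssymb]{revtex4}

\newcommand{\lang}{\left\langle}
\newcommand{\rang}{\right\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Work-weighted propagators beyond the harmonic oscillator: Exact results for a swept double well}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain exact work statistics for a Brownian particle in a quartic potential whose curvature is lowered at a constant but arbitrary rate, so that one well splits into two. The propagators weighted by $e^{-\lambda w}$ and $e^{-(\lambda+1)w}$ are shown to be related by an explicit integral kernel, Jarzynski's equality being the case $\lambda=0$. In the limit of a complete sweep, we express the generating function of the work through a double gamma function and find all its cumulants. For a sweep that starts in a stiff trap and stops anywhere, we reduce all positive integer moments of $e^{-w}$, and hence the variance of the Jarzynski average, to equilibrium integrals.
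\end{abstract}

\maketitle

Jarzynski's equality \cite{jarzynski97} fixes one exponential moment of the work, but the dissipation and the statistical error of free energy estimates depend on the others. Minh and Adib \cite{minh09} approached this problem with path integrals, deriving equations for the most typical and most dominant trajectories and evaluating the work-weighted propagators of two harmonic models (see also \cite{mazonka99}). Exact generating functions have since been found for harmonic traps of time-dependent stiffness \cite{speck11,chvosta20}, also with inertia \cite{kwon13} or a logarithmic wall \cite{ryabov13}. These solutions all rest on a Gaussian path integral or its radial analog. For bistable potentials there is a weak-noise theory of the tails of the work distribution, built on optimal trajectories \cite{engel09,nickelsen12,holubec15}, and there are sample-path estimates for slow driving \cite{berglund02}. We know of no exact solution for the work statistics of a quartic double well.

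In this paper we provide one. We add a quartic term to the second model of Ref.~\cite{minh09} and let the spring constant change sign,
\begin{equation} \label{eq:U}
  U(x,t) = \frac{k(t)}{2}|x|^2 + \frac{g}{4}|x|^4, \qquad k(t)=k(0)-rt,
\end{equation}
with $g,r>0$ and $x$ in $d$ dimensions. For $d=1$ this is the Landau potential swept through its bifurcation; run backwards, it is a standard test case for free energy methods \cite{sun03}. We derive a recursion between work-weighted propagators (Eq.~(\ref{eq:ladder})), the generating function of the work for a complete sweep (Eqs.~(\ref{eq:main}) and (\ref{eq:barnes})), and the densities weighted by $e^{-nw}$ for a sweep stopped at any point (Eq.~(\ref{eq:chain})). None of these results involves an expansion in the sweep rate or in the anharmonicity.

We consider overdamped motion with diffusion coefficient $D$, take $k_BT$ as the unit of energy, and introduce
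\begin{equation}
  y=\sqrt{g/2}\,|x|^2, \qquad s=-\frac{k}{\sqrt{2g}}, \qquad b=\frac d2, \qquad \eps=\frac{r}{4gD}.
\end{equation}
Then $U=y^2/2-sy$, the variable $s$ serves as time, and $\eps$ is the dimensionless sweep rate. The Langevin equation becomes, in the It\^o sense,
\begin{equation} \label{eq:sde}
  dy=\eps^{-1}(b+sy-y^2)\,ds+\sqrt{2y/\eps}\;dW,
\end{equation}
where $W$ is a Wiener process. This defines a process on $y\geq0$ for every real $b>0$, a freedom that we shall use. Its equilibrium density is $\pi_s=\mu_s/Z_s$, where $\mu_s(y)=y^{b-1}e^{sy-y^2/2}$. The sweep runs from $s_0$ to $s$, and the particle moves from $y_0=y(s_0)$ to $Y=y(s)$. Unless it is specified, $y_0$ is drawn from $\pi_{s_0}$. The work is $w=-\int_{s_0}^s y(\sigma)\,d\sigma$, and the dissipated work is $w_d=w-\Delta F$, with $\Delta F=-\ln(Z_s/Z_{s_0})$.

Let $p_\lambda(y|y_0)$ be the sum over all paths from $y_0$ to $y$, each weighted by its probability and by $e^{-\lambda w}$. The ordinary and work-weighted propagators of Ref.~\cite{minh09} correspond to $\lambda=0$ and $\lambda=1$. Let $p^R_\lambda(y_0|y)$ be the same object for the reverse sweep, whose work is $+\int y\,d\sigma$. We need three standard facts. First, It\^o's formula gives
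\begin{gather}
  \eps\frac{d}{ds}\lang e^{-\lambda w}f(Y,s)\rang=\lang e^{-\lambda w}\,(A+\eps\partial_s)f\rang, \label{eq:ito}\\
  A=y\,\partial_y^2+(b+sy-y^2)\,\partial_y+\nu y, \qquad \nu\equiv\eps\lambda ,
\end{gather}
for smooth $f$ that grows, with its derivatives, at most polynomially in $y$. All such averages are finite: for real $\lambda$ the function $e^{-y}Ae^y$ is bounded above, so $\langle e^{-\lambda w+Y}\rangle$ is at most a constant times $e^{y_0}$ on any finite interval of $s$. Second, for functions $\Phi$ of the same class, the Feynman-Kac formula states that
\begin{equation} \label{eq:FK}
  \eps\,\partial_s\Phi=A\Phi \quad\Longrightarrow\quad \Phi(y,s)=\int\! dy_0\; p^R_{-\lambda}(y_0|y)\,\Phi(y_0,s_0).
\end{equation}
Third, since $A$ is self-adjoint with weight $\mu_s$ and $\partial_s\ln\mu_s=y$, we have Crooks' relation \cite{crooks00,minh09} in the form
\begin{equation} \label{eq:crooks}
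  \mu_{s_0}(y_0)\,p_{\lambda+1}(y|y_0)=\mu_s(y)\,p^R_{-\lambda}(y_0|y).
\end{equation}

What makes Eq.~(\ref{eq:U}) tractable is the confluent hypergeometric function
\begin{equation}
  K_\nu(z)={}_1F_1(-\nu;b;-z)=e^{-z}\,{}_1F_1(b+\nu;b;z),
\end{equation}
which satisfies $zK_\nu''+(b+z)K_\nu'-\nu K_\nu=0$ \cite{dlmf}. Setting $z=yu$ and using this equation, we find
\begin{equation}
  A\,K_\nu(yu)=s\,zK_\nu'-(y+u)\,(zK_\nu'-\nu K_\nu).
\end{equation}
The right-hand side is symmetric in $y$ and $u$, so it does not matter on which of the two variables $A$ acts. By Eq.~(\ref{eq:ito}), the function
\begin{equation} \label{eq:Phi}
  \Phi(y,s)=\lang e^{-\lambda w}K_\nu(yY)\rang
\end{equation}
therefore solves $\eps\partial_s\Phi=A\Phi$. Starting the particle at a given point $u_0$ and applying Eqs.~(\ref{eq:FK}) and (\ref{eq:crooks}), we obtain
\begin{equation} \label{eq:ladder}
  \int\! dy_0\; p_{\lambda+1}(y|y_0)\,\mu_{s_0}(y_0)\,K_\nu(y_0u_0)
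  =\mu_s(y)\int\! du\; K_\nu(yu)\,p_\lambda(u|u_0).
\end{equation}
This recursion holds for any $\lambda$, any rate and any duration. At $\lambda=0$ the kernel equals one, and it reduces to the known result that the density weighted by $e^{-w}$ is of Boltzmann form \cite{jarzynski97b,hummer01},
\begin{equation} \label{eq:HS}
  \lang e^{-w_d}f(Y)\rang=\lang f\rang_{\rm eq},
\end{equation}
where $\langle\cdot\rangle_{\rm eq}$ is the average over $\pi_s$. Jarzynski's equality is the case $f=1$. We now use the kernel at other values of $\lambda$ in two situations.

%
%

{\em (a) Complete sweep}, $s_0\to-\infty$ and $s\to\infty$. The particle starts in a stiff trap and ends in a well of depth $s^2/2\gg1$. Write $M_b(\lambda)=\langle e^{-\lambda w_d}\rangle$. We shall prove that, for all $\eps,b>0$ and all real $\lambda>-b/\eps$,
\begin{equation} \label{eq:main}
  s^{-\eps\lambda(\lambda-1)}M_b(\lambda)\;\longrightarrow\; e^{\Psi(\lambda)},
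\end{equation}
however the two limits are taken, where
\begin{equation} \label{eq:Psi}
  \Psi(\lambda)=\int_0^\infty\!\frac{dz}{z}\left[e^{-bz}\,\Xi(z)-e^{-z}\,\Xi(0)\right], \qquad
  \Xi(z)=\frac{e^{-\eps\lambda z}-1+\lambda(1-e^{-\eps z})}{(1-e^{-z})(1-e^{-\eps z})},
\end{equation}
and $\Xi(0)=\eps\lambda(\lambda-1)/2$. To control the cumulants we also allow complex $\lambda=\lambda_1+i\lambda_2$. If $|s_0|\geq s$, we show that the convergence is locally uniform in the region $\lambda_1>-b/\eps$, $\eta\equiv\eps\lambda_2^2<1$.

The proof has three steps. We solve the problem for large $b$, relate $b$ to $b+\eps$ through $\Phi$, and iterate this relation. Below, $\lambda$ is confined to a compact subset of the above region and $\nu_1=\eps\lambda_1$. Constants, whether written $C$ or implied by $O(\cdot)$, do not depend on $y$, $s$ or $s_0$. In the first step they do not depend on $b$ either.

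For the first step, let $b$ be large and $s_0<s$ arbitrary. Define
\begin{equation}
  \omega=\sqrt{s^2+4b}, \qquad m=\frac{\omega+s}{2}, \qquad q=\frac{\omega-s}{2},
\end{equation}
so that $b+sy-y^2=-(y-m)(y+q)$. We claim that, for real $\lambda$ and every $j$,
\begin{equation} \label{eq:conc}
  \lang e^{-\lambda w}\,|Y-m|^j\rang\leq C_j\lang e^{-\lambda w}\rang .
\end{equation}
By Eq.~(\ref{eq:crooks}), the weighted density of $Y$ is proportional to $\mu_s(y)\phi(y)$. Here $\phi(y)$ is the average of $\exp[(a/\eps)\int y\,d\sigma]$ over reverse paths starting at $y$, and $a=\eps(\lambda-1)$. The operator that generates this average is $A$ with $\nu$ replaced by $a$, and conjugating it by $y^a$ gives
\begin{equation}
  y\,\partial_y^2+(b+2a+sy-y^2)\,\partial_y+as+\frac{a(a+b-1)}{y}.
\end{equation}
For $b\geq2+2|a|$, the processes with parameters $b$ and $b+2a$ reach neither zero nor infinity. Girsanov's theorem \cite{revuz} then shows that $y^{-a}\phi(y)$ is proportional to the average of
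\begin{equation}
  y(s_0)^{-a}\exp\left[\frac{a(a+b-1)}{\eps}\int\frac{d\sigma}{y(\sigma)}\right]
\end{equation}
over reverse paths with parameter $b+2a$ starting at $y$. Paths driven by the same noise preserve their order \cite{revuz}. Hence, for $a>0$, $\phi$ increases with $y$ while $y^{-a}\phi$ decreases, and for $a<0$ the opposite holds. It follows that the weighted cumulative distribution of $Y$ lies between the equilibrium ones with parameters $b$ and $b+a$.

For either of these equilibria we have $\partial_y\ln\mu_s=-(y-\tilde m)(y+\tilde q)/y$, where $\tilde m$ and $\tilde q$ are $m$ and $q$ evaluated at $b-1$ or $b+a-1$. Integrating by parts and using $(y+\tilde q)/y\geq1$ gives $\langle(y-\tilde m)^{2j}\rangle_{\rm eq}\leq(2j-1)\langle(y-\tilde m)^{2j-2}\rangle_{\rm eq}$. Since $\partial m/\partial b=1/\omega$, we also have $|\tilde m-m|\leq C$. This proves Eq.~(\ref{eq:conc}).

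We now apply Eq.~(\ref{eq:ito}) to $v=[(y+q)/\omega]^\nu$. Using $\partial_sq=-q/\omega$ and $\partial_s\omega=s/\omega$, we find $(A+\eps\partial_s)v=\eps hv$, with
\begin{equation}
  h(y)=\lambda m+\frac{\lambda(\nu-1)\,y}{(y+q)^2}-\frac{\nu q}{\omega(y+q)}-\frac{\nu s}{\omega^2}.
\end{equation}
In particular $h(m)=\lambda m(1-\omega^{-2})+\eps\lambda(\lambda-1)m/\omega^2$. The integral of $h(m)$ from $s_0$ to $s$, which we call $\Lambda(\lambda)$, thus satisfies
\begin{equation}
  \Lambda(\lambda)=\lambda\Lambda(1)+\eps\lambda(\lambda-1)I, \qquad I=\frac12\ln\frac{m(s)^2+b}{m(s_0)^2+b},
\end{equation}
and $1\leq e^I\leq\omega/\sqrt b$ because $m^2+b=m\omega\leq\omega^2$. Moreover,
\begin{equation} \label{eq:vbound}
  \omega\,|v-1|+\omega^2\,|v|\,|h(y)-h(m)|\leq C\,(1+|y-m|)^C .
\end{equation}
For $|y-m|\leq\omega/2$ this follows from $|v|\leq C$, $|\partial_yv|\leq C/\omega$ and $|\partial_yh|\leq C/\omega^2$. Otherwise it follows from $\omega<2|y-m|$ and $1/\omega\leq y+q\leq\omega+|y-m|$.

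Set $G=e^{-\Lambda}\langle e^{-\lambda w}v\rangle$ and $Q=|e^{-\Lambda}|\langle e^{-\lambda_1w}\rangle$. Equations (\ref{eq:ito}), (\ref{eq:conc}) and (\ref{eq:vbound}) give
\begin{equation}
  \left|\frac{dG}{ds}\right|\leq\frac{CQ}{\omega^2}, \qquad \left|G-e^{-\Lambda}\langle e^{-\lambda w}\rangle\right|\leq\frac{CQ}{\omega},
\end{equation}
and in particular $G=1+O(b^{-1/2})$ at $s=s_0$. For real $\lambda$ and large $b$, the second inequality implies $Q\leq2G$. The first then bounds the total change of $\ln G$ by $C\int_{-\infty}^\infty ds\,\omega^{-2}=O(b^{-1/2})$. For complex $\lambda$, the real case gives $Q\leq Ce^{\eta I}\leq C(\omega/\sqrt b)^\eta$, so that $\int ds\,Q/\omega^2$ and $Q/\omega$ are again $O(b^{-1/2})$ when $\eta<1$. In both cases $\langle e^{-\lambda w}\rangle=e^{\Lambda(\lambda)}[1+O(b^{-1/2})]$. Dividing by $\langle e^{-w}\rangle^\lambda=e^{-\lambda\Delta F}$, we conclude that, uniformly in $s_0$ and $s$,
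\begin{equation} \label{eq:largeb}
  M_b(\lambda)=e^{\eps\lambda(\lambda-1)I}\left[1+O(b^{-1/2})\right].
\end{equation}

For the second step, fix any $b>0$, and let $s\geq2$ and $-s_0$ be large. Let $H_\nu(z)$ be $e^{z^2/4}$ times Weber's parabolic cylinder function of order $\nu$. It is entire, obeys $H_\nu''-zH_\nu'+\nu H_\nu=0$, and equals $z^\nu[1+O(z^{-2})]$ as $z\to+\infty$ \cite{dlmf}. With $z=y+u-s$, and with labels showing the variable and the parameter of $A$,
\begin{equation}
  \left(A_u^{(b+\eps)}+\eps\partial_s-A_y^{(b)}\right)H_\nu(z)=(u-y)\left(H_\nu''-zH_\nu'+\nu H_\nu\right)=0 .
\end{equation}
By Eq.~(\ref{eq:ito}), the function
\begin{equation}
  \tilde\Phi(y,s)=|s_0|^{-\nu}\lang e^{-\lambda w}H_\nu(y+Y-s)\rang_{b+\eps}
\end{equation}
solves the same equation as $\Phi$, although it is an average over the process with parameter $b+\eps$.

The two functions also have nearly the same initial value. Uniformly in $y\geq0$,
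\begin{equation} \label{eq:init}
  \Phi(y,s_0),\ \tilde\Phi(y,s_0)=\left(1+y/|s_0|\right)^\nu\left[1+O(s_0^{-2})\right].
\end{equation}
For $\tilde\Phi$ this follows from the asymptotic form of $H_\nu$ and from $\langle y_0^j\rangle=O(|s_0|^{-j})$. For $\Phi$ we use two properties of the kernel \cite{dlmf},
\begin{equation} \label{eq:Kprops}
  \int_0^\infty\! dz\,\frac{z^{b-1}e^{-z}}{\Gamma(b)}K_\nu(\xi z)=(1+\xi)^\nu, \qquad
  K_\nu(z)=\frac{\Gamma(b)\,z^\nu}{\Gamma(b+\nu)}\left[1+O(z^{-1})\right].
\end{equation}
The density of $z=|s_0|y_0$ is the gamma density in the first formula, times a factor $1+O(s_0^{-2})(1+z^2)$. The leading term gives Eq.~(\ref{eq:init}) with $\xi=y/|s_0|$. The correction is controlled by $|K_\nu(\xi z)|\leq C(1+\xi z)^{\nu_1}\leq C(1+\xi)^{\nu_1}(1+z^{\nu_1})$, which is integrable because $\nu_1>-b$.

Thus $|\Phi-\tilde\Phi|\leq Cs_0^{-2}\,\Phi|_{\lambda=\lambda_1}$ at $s_0$. By Eq.~(\ref{eq:FK}) and $|p^R_{-\lambda}|\leq p^R_{-\lambda_1}$, the same inequality holds at all later times. Evaluating it at $y=s$, we obtain
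\begin{equation} \label{eq:shift}
  \lang e^{-\lambda w_d}K_\nu(sY)\rang_b=\zeta^\lambda\lang e^{-\lambda w_d}H_\nu(Y)\rang_{b+\eps}
  +O(s_0^{-2})\lang e^{-\lambda_1w_d}K_{\nu_1}(sY)\rang_b ,
\end{equation}
where
\begin{equation}
  \zeta=|s_0|^{-\eps}e^{\Delta F_b-\Delta F_{b+\eps}}=\frac{\Gamma(b)\,s^\eps}{\Gamma(b+\eps)}\left[1+O(s^{-2}+s_0^{-2})\right].
\end{equation}
The last form uses $Z_{s_0}=\Gamma(b)|s_0|^{-b}[1+O(s_0^{-2})]$ and $Z_s=\sqrt{2\pi}\,s^{b-1}e^{s^2/2}[1+O(s^{-2})]$.

For the third step, we must show that $Y$ may be replaced by $s$ in Eq.~(\ref{eq:shift}). This is not automatic, since a negative $\lambda$ favors paths that linger on top of the barrier. Our tool is H\"older's inequality combined with Eq.~(\ref{eq:HS}). For nonnegative functions $f_1,f_2$ of $Y$, and real $\lambda=\theta+(1-\theta)\lambda'$ with $0<\theta<1$,
\begin{equation} \label{eq:holder}
  \lang e^{-\lambda w_d}f_1f_2\rang\leq\lang f_1^{1/\theta}\rang_{\rm eq}^{\theta}\lang e^{-\lambda'w_d}f_2^{1/(1-\theta)}\rang^{1-\theta}.
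\end{equation}
Let $J$ be a bounded open interval with closure in $(-b/\eps,\infty)$. Given $\lambda\in J$, we take $\theta$ so small that $\lambda'\in J$. We claim that, for all $\lambda\in J$,
\begin{equation} \label{eq:crude}
  M_b(\lambda)\leq s^C .
\end{equation}
By Eq.~(\ref{eq:largeb}) this is true with $b_N=b+N\eps$ in place of $b$ when $N$ is large, so it suffices to pass from $b+\eps$ to $b$. If it holds at $b+\eps$, then Eq.~(\ref{eq:holder}) with $f_1=|H_\nu|$ and $f_2=1$ bounds the first term on the right of Eq.~(\ref{eq:shift}) by $s^C$. The second term can be absorbed on the left. For real $\nu>-b$, the kernel $K_\nu(z)$ is positive and lies between constant multiples of $(1+z)^\nu$. Hence $\langle e^{-\lambda w_d}(1+sY)^{\eps\lambda}\rangle_b\leq s^C$ throughout $J$. Equation (\ref{eq:holder}) with $f_2=1/f_1=(1+sY)^{(1-\theta)\eps\lambda'}$ now gives Eq.~(\ref{eq:crude}). The bound is locally uniform in $\lambda$ by convexity.

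Fix $0<\delta<1-\eta$. In equilibrium, the region $|y-s|>s^\delta$ contributes less than any power of $s$ to the average of any polynomially bounded function. By Eqs.~(\ref{eq:holder}) and (\ref{eq:crude}), the same is true for the weighted averages. Outside this region, $K_\nu(sY)$ and $H_\nu(Y)$ equal $\Gamma(b)s^{2\nu}/\Gamma(b+\nu)$ and $s^\nu$, with relative errors $O(s^{\delta-1})$. Up to terms smaller than any power of $s$, Eq.~(\ref{eq:shift}) therefore becomes
\begin{equation} \label{eq:rec}
  M_b(\lambda)=c_b\,M_{b+\eps}(\lambda)+O(s^{\delta-1}+s_0^{-2})\left[M_b(\lambda_1)+M_{b+\eps}(\lambda_1)\right],
\end{equation}
with
\begin{equation}
  c_b=\frac{\Gamma(b+\eps\lambda)}{\Gamma(b)^{1-\lambda}\,\Gamma(b+\eps)^\lambda}.
\end{equation}

Let $\hat M_b=s^{-\eps\lambda(\lambda-1)}M_b$. Since $e^I/s\to b^{-1/2}$, Eq.~(\ref{eq:largeb}) shows that $\hat M_{b_N}$ stays bounded in the limit. For real $\lambda$, Eq.~(\ref{eq:rec}) carries this boundedness down to $b$, one step at a time, and shows at each step that $\hat M_b-c_b\hat M_{b+\eps}\to0$. For complex $\lambda$ the error is multiplied by $s^\eta$, and it still vanishes when $|s_0|\geq s$. Every limit point of $\hat M_b$ is thus of the form
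\begin{equation} \label{eq:prod}
  b_N^{-\eps\lambda(\lambda-1)/2}\prod_{l=0}^{N-1}c_{b+l\eps}\;\left[1+O(b_N^{-1/2})\right],
\end{equation}
for every large $N$. Malmst\'en's formula,
\begin{equation}
  \ln\Gamma(b)=\int_0^\infty\!\frac{dz}{z}\left[(b-1)e^{-z}+\frac{e^{-bz}-e^{-z}}{1-e^{-z}}\right],
\end{equation}
gives $\ln c_b=\int_0^\infty dz\,z^{-1}e^{-bz}(1-e^{-\eps z})\,\Xi(z)$, so the sum over $l$ telescopes. With $\ln b_N=\int_0^\infty dz\,z^{-1}(e^{-z}-e^{-b_Nz})$, the logarithm of the leading factor in Eq.~(\ref{eq:prod}) is
\begin{equation}
  \Psi(\lambda)-\int_0^\infty\!\frac{dz}{z}\,e^{-b_Nz}\left[\Xi(z)-\Xi(0)\right].
\end{equation}
The integral vanishes as $N\to\infty$, which completes the proof of Eq.~(\ref{eq:main}).

The result can be written in terms of Barnes' double gamma function with periods $1$ and $\eps$ \cite{barnes01}. Its logarithm $\ln\Gamma_2(b)$ is the derivative at $z=0$ of the analytically continued sum $\sum_{j,l\geq0}(b+j+l\eps)^{-z}$, and it satisfies
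\begin{equation} \label{eq:G2}
  \frac{\Gamma_2(b+\eps)}{\Gamma_2(b)}=\frac{\sqrt{2\pi}}{\Gamma(b)}, \qquad
  \frac{\Gamma_2(b+1)}{\Gamma_2(b)}=\frac{\sqrt{2\pi}\,\eps^{1/2-b/\eps}}{\Gamma(b/\eps)}.
\end{equation}
From Eq.~(\ref{eq:Psi}) and Malmst\'en's formula, $\Psi(0)=0$ and
\begin{equation} \label{eq:func}
  \Psi(\lambda+1)-\Psi(\lambda)=\ln\Gamma(b)-\ln\Gamma(b+\eps\lambda).
\end{equation}
It follows that
\begin{equation} \label{eq:barnes}
  e^{\Psi(\lambda)}=\left[\frac{\Gamma(b)}{\sqrt{2\pi}}\right]^{\lambda}\frac{\Gamma_2(b+\eps\lambda)}{\Gamma_2(b)},
\end{equation}
since the logarithms of the two sides agree at $\lambda=0,1,2$ and have the same third derivative, $-2\eps^3\sum_{j,l\geq0}(b+\eps\lambda+j+l\eps)^{-3}$.

For $|s_0|\geq s$ the convergence is uniform near $\lambda=0$ in the complex plane, so we may differentiate Eq.~(\ref{eq:main}). Up to terms that vanish in the limit, the cumulants of $w_d$ are
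\begin{align}
  \kappa_1&=\eps\ln s+\int_0^\infty\!\frac{dz}{z}\left[\frac{e^{-bz}}{1-e^{-z}}\left(\frac{\eps z}{1-e^{-\eps z}}-1\right)-\frac{\eps}{2}e^{-z}\right], \\
  \kappa_2&=2\eps\ln s+\int_0^\infty\!\frac{dz}{z}\left[\frac{\eps^2z^2e^{-bz}}{(1-e^{-z})(1-e^{-\eps z})}-\eps e^{-z}\right], \\
  \kappa_n&=(n-1)!\sum_{j,l\geq0}\left(\frac{\eps}{b+j+l\eps}\right)^n, \qquad n\geq3. \label{eq:cum}
\end{align}
Only the mean and the variance depend on where the sweep ends. For slow sweeps the higher cumulants are $O(\eps^{n-1})$, and the work is nearly Gaussian. For fast sweeps the terms with $l=0$ dominate, and $\kappa_n/\eps^n$ tends to the $n$th cumulant of minus the logarithm of a gamma variable, as in the escape time from an unstable state \cite{haake81}. Equation (\ref{eq:cum}) gives the entire crossover.

An independent check is available at $\lambda=1/\eps$, where Eq.~(\ref{eq:ito}) closes on $f=1$ and $f=y$. The average $X(s)=\langle e^{-w/\eps}\rangle$ then obeys $\eps^2X''-\eps sX'-bX=0$. The solution selected by $s_0\to-\infty$ is proportional to $\int_0^\infty du\,u^{b/\eps-1}e^{su-\eps u^2/2}$. This integral behaves as $\Gamma(b/\eps)|s_0|^{-b/\eps}$ at the start and as $\sqrt{2\pi/\eps}\,(s/\eps)^{b/\eps-1}e^{s^2/2\eps}$ at the end. The ratio of the two, divided by $(Z_s/Z_{s_0})^{1/\eps}$, reproduces Eqs.~(\ref{eq:main}) and (\ref{eq:barnes}) through the second relation in Eq.~(\ref{eq:G2}), which played no part in the proof.

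We close this example by relating the method to earlier work. Kernels such as $K_\nu(yu)$ are classical in the theory of the time-independent Heun equations \cite{lambe34}. The equation $\eps\partial_s\Phi=A\Phi$ is a form of the quantized fourth Painlev\'e equation. Nagoya found its polynomial solutions at nonnegative integer $\nu$ \cite{nagoya11}, the simplest of which underlies the check above, as well as integral transformations of its parameters \cite{nagoya12}. The kernel $H_\nu$ was suggested by the Laplace self-duality of logistic branching diffusions \cite{alkemper07}, and double gamma functions are known to arise from shift relations for other path functionals \cite{kuznetsov13}. What we add is the observation that such kernels shift the work weight by one unit, and the solution of the physical initial value problem to which this leads.

%
%

{\em (b) Interrupted sweep}, $s_0\to-\infty$ with $s$ fixed. The final potential is now arbitrary: it may be a single well, a pure quartic, or a double well with a barrier of any height. Let $\lambda\geq0$, and let $f$ be polynomially bounded. Averaging Eq.~(\ref{eq:ladder}) over $u_0$ with weight $\pi_{s_0}$ and integrating against $f(y)$, we obtain
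\begin{equation} \label{eq:step}
  \lang e^{-(\lambda+1)w_d}\,\Phi(y_0,s_0)\,f(Y)\rang=\lang e^{-\lambda w_d}\int\! dy\;\pi_s(y)\,K_\nu(yY)\,f(y)\rang .
\end{equation}
By Eq.~(\ref{eq:init}) and $\langle y_0^j\rangle=O(|s_0|^{-j})$, the root mean square of $\Phi(y_0,s_0)-1$ is $O(s_0^{-2})$. The average $\langle e^{-2(\lambda+1)w_d}f^2\rangle$ stays bounded as $s_0\to-\infty$, by Eqs.~(\ref{eq:holder}) and (\ref{eq:crude}). (For $s<2$ one uses the bound at $s=2$, since $e^{-w}$ increases with $s$.) By the Cauchy-Schwarz inequality, the factor $\Phi$ in Eq.~(\ref{eq:step}) can thus be dropped at a cost $O(s_0^{-2})$. The integral on the right is again a polynomially bounded function of $Y$, so we may iterate down to $\lambda=0$. For every positive integer $n$ this gives
\begin{equation} \label{eq:chain}
  \lang e^{-nw_d}f(Y)\rang=\lang f(u_n)\prod_{j=1}^{n-1}K_{j\eps}(u_ju_{j+1})\rang_{\rm eq}+O(s_0^{-2}),
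\end{equation}
where $u_1,\dots,u_n$ are independent samples from the final equilibrium density. Jarzynski's equality expresses the first moment of $e^{-w}$ through the partition function of one particle. Equation (\ref{eq:chain}) expresses the $n$th moment through that of a chain of $n$ particles, with the sweep rate entering only in the couplings.

The case $n=2$ governs the statistical error of the Jarzynski average. In the original variables, and in the limit $s_0\to-\infty$,
\begin{equation} \label{eq:var}
  \frac{\langle e^{-2w}\rangle}{\langle e^{-w}\rangle^2}=\lang{}_1F_1\!\left(-\frac{r}{4gD};\,\frac d2;\,-\frac g2\,|x|^2|x'|^2\right)\rang_{\rm eq},
\end{equation}
with $x$ and $x'$ independent. For integer $\eps$ the series terminates. At $r=4gD$, for example, the relative variance of $e^{-w}$ is simply $g\langle|x|^2\rangle_{\rm eq}^2/d$. As $s\to\infty$, Eqs.~(\ref{eq:Kprops}) and (\ref{eq:chain}) give
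\begin{equation} \label{eq:integer}
  \lang e^{-nw_d}\rang\simeq s^{\eps n(n-1)}\prod_{j=1}^{n-1}\frac{\Gamma(b)}{\Gamma(b+j\eps)},
\end{equation}
in agreement with Eqs.~(\ref{eq:main}) and (\ref{eq:func}).

%
%

We turn finally to the reverse process, in which the wells merge, and to the comparison of typical and dominant trajectories. Integrating Eq.~(\ref{eq:crooks}) over both end points gives $\langle e^{-\lambda w_d}\rangle^R=M_b(1-\lambda)$. Equation (\ref{eq:main}) therefore also solves the complete reverse sweep, for $\lambda<1+b/\eps$. Its cumulants of order $n\geq3$ are given by Eq.~(\ref{eq:cum}) with the terms $l=0$ omitted and an overall sign $(-1)^n$.

The mean dissipated work is $-(\ln M_b)'(0)$ over typical trajectories, and $-(\ln M_b)'(1)$ over dominant ones, i.e.\ those weighted by $e^{-w}$. The gap between the two equals the hysteresis $\langle w\rangle+\langle w\rangle^R$, and it measures how poorly the dominant trajectories are sampled \cite{jarzynski06}. Differentiating Eq.~(\ref{eq:func}) at $\lambda=0$, we find for a complete sweep with $|s_0|\geq s$
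\begin{equation} \label{eq:hyst}
  \langle w\rangle+\langle w\rangle^R=\eps\left[2\ln s-\psi(b)\right]+o(1),
\end{equation}
where $\psi$ is the digamma function. The dissipation in each direction is a nonlinear function of the rate, yet the sum is linear in it, however large $\eps$ may be. For the one-dimensional double well with final barrier height $B=s^2/2$, Eqs.~(\ref{eq:hyst}) and (\ref{eq:integer}) read
\begin{equation}
  \langle w\rangle+\langle w\rangle^R\simeq\eps\left(\ln 8B+\gamma_E\right), \qquad
  \frac{\langle e^{-2w}\rangle}{\langle e^{-w}\rangle^2}\simeq\frac{\sqrt\pi\,(2B)^\eps}{\Gamma(\eps+\frac12)},
\end{equation}
where $\gamma_E$ is Euler's constant. At a fixed sweep rate, the number of trajectories needed to reach a given relative mean square error in $e^{-\Delta F}$ thus grows only as a power of the barrier height, with exponent $r/4gD$.

To summarize, the exact analysis of work-weighted path integrals extends from harmonic traps to the quartic double well, at any sweep rate and in any dimension. The results are specific to a linear protocol, and the closed forms require a stiff initial trap. For the two-point propagator we have an exact recursion, but not an explicit formula. Equation (\ref{eq:main}) also makes no statement for $\lambda\leq-b/\eps$, beyond the first pole of $\Gamma_2$. Within these limits, the model provides an exact benchmark for free energy estimators and for optimal-trajectory approximations in a system that forms a barrier while it is driven.

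\end{document}
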